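\documentclass[onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Short Proof for the Optimum Rate $(n-1)/n$\\ Systematic MDS Convolutional Codes of Distance Four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barbero and Ytrehus showed that over $GF(2^m)$ there is a systematic convolutional code of rate $(2^{m-1}-1)/2^{m-1}$ with column distances $2,3,4$, and that this is optimum. Their proof passes through a superregularity criterion and a case analysis of minors. We give a short proof that uses neither. The three parity checks of the code are combined so that each one exposes a further nonzero symbol of a codeword. The upper bound is obtained by writing down codewords of low weight. The same argument gives the optimum codes of distance three, and codes of distance four in odd characteristic.
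\end{abstract}

\section{Introduction}

When a stream of packets is protected by a convolutional code, the column distances govern how long the receiver must wait before a lost packet can be recovered. With one parity symbol per block of $n$ symbols, the column distances can at best be $2,3,4,\ldots$, and one would like to know how long this growth can last over a given field.

Barbero and Ytrehus \cite{BY} denote by $\Delta(q,n)$ the largest free distance that a systematic rate $(n-1)/n$ code over $GF(q)$ can reach in this way. Their main result is
\begin{equation}\label{eq:main}
\Delta(2^m,2^{m-1})=4 \qquad (m\geq 2).
\end{equation}
It consists of an algebraic construction \cite[Prop.~3]{BY} and a general upper bound \cite[Thm.~1]{BY}. The condition $m\ge2$ only says that $n\geq 2$. We are not aware of a proof other than the original one, which is outlined in Subsection~\ref{subsec:earlier}.

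\subsection{Contributions}

We prove (\ref{eq:main}) and the general bound from the definitions. In Section~\ref{sec:codes}, one linear combination of the parity checks replaces the superregularity criterion, the classification of minors and the verification of the resulting conditions. The value $\Delta(q,q)=3$ \cite[Prop.~2]{BY} is obtained along the way. Section~\ref{sec:bounds} contains the upper bound. It also treats $m=2$, where the general bound gives only $\Delta(4,2)\le 5$.

The codes themselves, and the idea of counting ratios of consecutive coefficients in the upper bound, are due to Barbero and Ytrehus. Our contribution is the simpler argument. Their computer search results are not considered here.

\section{Background}

\subsection{Notation}

Let $\mathbb{F}=GF(q)$, $n\geq 2$ and $k=n-1$. A systematic code of rate $k/n$ has a parity check matrix
\[
H(x)=(h_1,\ldots,h_k,1),\qquad h_s=\sum_{i\ge0} r_{i,s}x^i\in\mathbb{F}[x].
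\]
Its codewords are the vectors $(f_1,\ldots,f_k,-\sum_s f_sh_s)$ with $f_s\in\mathbb{F}[x]$. The coefficients of the $f_s$ are the \emph{input symbols}, and those of the last component are the \emph{parity symbols}. The $n$ coefficients of $x^i$ form \emph{block} $i$.

The \emph{column distance} $d_l$ is the least number of nonzero symbols in blocks $0,\ldots,l$ of a codeword whose block $0$ is nonzero. The \emph{free distance} $\mathcal{D}$ is the least weight of a nonzero codeword. Shifting a codeword so that it starts in block $0$ shows that $d_l\leq\mathcal{D}$. An input consisting of a single $1$ in block $0$ shows that
\begin{equation}\label{eq:trivial}
d_l\leq l+2, \qquad\text{and}\qquad \mathcal{D}\leq D+2 \ \text{ if all $h_s$ have degree at most $D$.}
\end{equation}

\begin{definition}[\cite{BY}]
A systematic rate $(n-1)/n$ code of free distance $\mathcal{D}$ is \emph{MDS} if $d_l=l+2$ for $0\le l\le\mathcal{D}-2$, that is, if its column distance profile is $[2,3,\ldots,\mathcal{D}]$. The largest free distance of such a code over $GF(q)$ is $\Delta(q,n)$.
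\end{definition}

\subsection{MDS convolutional codes and superregular matrices}
\label{subsec:earlier}

Optimum column distances are usually established by showing that a block Toeplitz matrix has no vanishing minors apart from those forced by its shape. This approach goes back to Gabidulin \cite{Gab} and to Gluesing-Luerssen, Rosenthal and Smarandache \cite{GRS}; see \cite{LPR} for a survey.

The proof in \cite{BY} is of this kind. The criterion is proved in an appendix. For the profile $[2,3,4]$, the minors of orders two and three are sorted into nine types. This leads to six families of inequalities on the $r_{i,s}$, which are checked in turn for the construction. The upper bound is derived from the same criterion. None of these results is used below.

\section{The codes}
\label{sec:codes}

\subsection{Three parity checks}

We label the $n$ positions of a block by field elements, with the label $0$ for the parity position. Input and parity symbols can then be treated alike.

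\begin{lemma}\label{lem:checks}
Let $A\subseteq\mathbb{F}$ be a set of $n\ge2$ elements containing $0$, and let $c\in\mathbb{F}$. The code with parity check matrix $(h_a)_{a\in A}$, where
\begin{equation}\label{eq:code}
h_a=1+ax+a(a+c)x^2,
\end{equation}
is systematic and has $d_0=2$ and $d_1=3$. If
\begin{equation}\label{eq:cond}
a-s-t\neq c\qquad\text{for all } a,s,t\in A,
\end{equation}
then it is MDS with $\mathcal{D}=4$.
\end{lemma}

\begin{proof}
The code is systematic because $h_0=1$. By (\ref{eq:trivial}), only lower bounds on $d_0,d_1,d_2$ are needed. Let $(u_a)$, $(v_a)$, $(w_a)$ be blocks $0,1,2$ of a codeword, with $(u_a)\neq0$. With all sums taken over $a\in A$, the first three parity checks say that
\[
S_0=\sum u_a,\qquad S_1=\sum (au_a+v_a),\qquad S_2=\sum\big(a(a+c)u_a+av_a+w_a\big)
\]
are zero. We use three times the fact that a vanishing sum cannot have exactly one nonzero term.

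Since $S_0=0$, there are \emph{two} nonzero symbols $u_s,u_t$, with $s\neq t$. Hence $d_0\ge2$. Next,
\[
0=S_1-sS_0=\sum(a-s)u_a+\sum v_a .
\]
The coefficient of $u_s$ is zero and that of $u_t$ is not, so blocks $0$ and $1$ contain a \emph{third} nonzero symbol. Hence $d_1\geq3$. Finally,
\begin{equation}\label{eq:key}
0=S_2-(s+t+c)S_1+stS_0=\sum(a-s)(a-t)u_a+\sum(a-s-t-c)v_a+\sum w_a .
\end{equation}
Under (\ref{eq:cond}), the only symbols with coefficient zero in (\ref{eq:key}) are $u_s$ and $u_t$. The third symbol therefore contributes a nonzero term, and there must be a \emph{fourth}. Hence $d_2\geq4$.
\end{proof}

\begin{remark}
Removing known positions from the syndromes by means of the polynomial that vanishes on them is the idea of Forney's modified syndromes for BCH codes \cite{For}. What we observe here is that the combination (\ref{eq:key}) removes nothing else, even in the later blocks.
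\end{remark}

\subsection{Codes with free distance three and four}

The upper bounds in the next two proofs come from Section~\ref{sec:bounds}, which is independent of the present section.

\begin{proposition}[{\cite[Prop.~2]{BY}}]\label{prop:d3}
$\Delta(q,q)=3$ for every prime power $q$.
\end{proposition}

\begin{proof}
($\geq$) Take $A=\mathbb{F}$ in Lemma~\ref{lem:checks} and delete the terms in $x^2$. This does not change $d_0$ or $d_1$, and it gives $\mathcal{D}=3$ by (\ref{eq:trivial}).

($\leq$) By Theorem~\ref{thm:bound}, $d_2=4$ would imply $2(q-1)\leq q-1$.
\end{proof}

\begin{proposition}[{\cite[Prop.~3]{BY}}]\label{prop:d4}
$\Delta(2^m,2^{m-1})=4$ for every $m\geq2$.
\end{proposition}

\begin{proof}
($\geq$) Let $A$ be an additive subgroup of $GF(2^m)$ of order $2^{m-1}$, and let $c\notin A$. Then (\ref{eq:cond}) holds because $a-s-t\in A$, and Lemma~\ref{lem:checks} applies.

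($\leq$) An MDS code with $\mathcal{D}\geq5$ has $d_3=5$. Theorem~\ref{thm:bound} then gives $3(2^{m-1}-1)\leq2^m-1$, so $m=2$. This case is excluded by Lemma~\ref{lem:gf4}.
\end{proof}

\begin{remark}
The subgroups of order $2^{m-1}$ are exactly the trace hyperplanes used in \cite{BY}, so the proof covers all the codes constructed there. For $d_2=4$, Theorem~\ref{thm:bound} reads $q\geq 2n-1$. Thus these codes also have the highest possible rate for their field, and the smallest possible field of characteristic two for their rate.
\end{remark}

\begin{remark}\label{rem:odd}
Lemma~\ref{lem:checks} holds in every characteristic $p$. Let $q=p^m$ and $b=\lfloor(p+1)/3\rfloor$, and let $\varphi:\mathbb{F}\to GF(p)$ be a nonzero $GF(p)$-linear map. Take $A=\varphi^{-1}(\{0,\ldots,b-1\})$ and choose $c$ with $\varphi(c)=b$. For $a,s,t\in A$, the element $\varphi(s+t+c-a)$ is the residue of an integer between $1$ and $3b-2\le p-1$, so (\ref{eq:cond}) holds. Hence $\Delta(p^m,bp^{m-1})\geq4$ whenever $bp^{m-1}\geq2$. We make no claim of optimality for odd $p$.
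\end{remark}

\section{Upper bounds}
\label{sec:bounds}

\subsection{The general bound}

For an MDS code of free distance $\mathcal{D}\geq3$, the choice $D=\mathcal{D}-2$ below gives the bound $n-1\leq(q-1)/(\mathcal{D}-2)$ of \cite[Thm.~1]{BY}.

\begin{theorem}\label{thm:bound}
Suppose that a systematic rate $k/(k+1)$ code over $GF(q)$ has $d_D=D+2$, where $D\geq1$. Then the ratios $r_{i,s}/r_{i-1,s}$, for $1\leq i\leq D$ and $1\leq s\leq k$, are defined, nonzero and pairwise distinct. In particular, $kD\leq q-1$.
\end{theorem}

\begin{proof}
An input of weight $e$ that is nonzero in block $0$ cannot make $e$ of the first $D+1$ parity symbols vanish. Otherwise blocks $0,\ldots,D$ would have weight at most $e+(D+1-e)<d_D$. Taking $e=1$ shows that $r_{i,s}\neq0$ for $0\le i\leq D$.

Suppose that the ratios at $(i,s)\neq(j,t)$ are equal, with $i\geq j$. Then $(r_{i-1,s},r_{i,s})=\lambda(r_{j-1,t},r_{j,t})$ for some $\lambda\ne0$. Use the input with $1$ in position $s$ of block $0$ and $-\lambda$ in position $t$ of block $i-j$. It has weight $2$, and its parity component $\lambda x^{i-j}h_t-h_s$ has zero coefficients at $x^{i-1}$ and $x^i$. This contradicts the case $e=2$.
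\end{proof}

\subsection{The field with four elements}

In the language of superregular matrices, the following fact is noted in \cite{GRS}.

\begin{lemma}\label{lem:gf4}
No systematic rate $1/2$ code over $GF(4)$ has $d_3=5$.
\end{lemma}

\begin{proof}
Suppose that $H(x)=(h,1)$, with $h=\sum r_ix^i$, has $d_3=5$. By Theorem~\ref{thm:bound}, the ratios $r_1/r_0$, $r_2/r_1$, $r_3/r_2$ are the three nonzero elements of $GF(4)$, whose product is $1$. After scaling the parity symbols so that $r_0=1$, we have $r_3=1=r_1^3$. Then
\[
\big(1+r_1x+(r_1^2+r_2)x^2\big)\,h\equiv 1+(r_3+r_1^3)x^3\equiv1 \pmod{x^4}.
\]
So an input of weight at most $3$ gives just one nonzero parity symbol in blocks $0,\ldots,3$, and $d_3\le4$.
\end{proof}

\section{Conclusion and open problems}

The codes of Barbero and Ytrehus have distance four because any two symbols of the first block can be removed from the third parity check without removing any other symbol. The only property of the trace hyperplane that this requires is (\ref{eq:cond}).

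In odd characteristic there remains a gap between the lengths in Remark~\ref{rem:odd} and the bound $n\leq(q+1)/2$. Barbero and Ytrehus also ask for algebraic constructions with $\mathcal{D}\geq5$. We do not know whether an identity like (\ref{eq:key}) can provide them over small fields.

\end{document}
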